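\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\A}{\mathbb A^1}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\ov}{\overline}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Frobenius semisimplicity and products over rational points}
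\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting rational points over finite fields determines the characteristic polynomial of Frobenius, and says nothing about its Jordan blocks. We show that multiplying over the rational points detects them. To a lisse sheaf on an open subset of the affine line we attach sequences of products that generalize the one in Wilson's theorem. Under a mild monodromy hypothesis, their linear recurrences compute the \emph{minimal} polynomial of Frobenius on intersection cohomology, up to an explicit ambiguity for self-dual sheaves. We deduce that the Grothendieck--Serre semisimplicity conjecture is equivalent to a family of identities in $\ov{\mathbb F}_p^{\times}$ whose exponents are determined by point counts. We also prove that it is equivalent to the strong decomposition theorem over finite fields for all simple perverse sheaves, which was asked about by de Cataldo, Haines and Li. The conjecture itself remains open.
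\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and terminology}

\subsection{Introduction}

Let $k$ be a field with $q$ elements and characteristic $p$, and let $\ell\neq p$ be a prime. The semisimplicity conjecture of Grothendieck and Serre (see \cite{Ta}) is the following assertion.

\smallskip
\noindent $(S_\ell)$ \emph{Frobenius acts semisimply on $H^*(\ov X,\Ql)$ for every smooth projective variety $X$ over a finite field of characteristic $p$.}
\smallskip

De Cataldo, Haines and Li proposed a relative version: for every proper map $f:X\to Y$, the complex $f_*IC_X$ should be semisimple over $k$, with semisimple Frobenius on all stalks \cite[Conj.~5.4.1]{dCHL}. They proved it for convolution morphisms; the toric case is in \cite{dC}. They also asked whether $IC_X$ may be replaced by an arbitrary simple perverse sheaf \cite[Questions~5.4.2]{dCHL}.

The classical cases of these conjectures rest on algebraic cycles or on abelian varieties. The basic general tool, the trace formula, is of no direct help, because the trace of a power of Frobenius ignores its unipotent part.

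In this paper we show that the rational points nevertheless detect the unipotent part. The fixed points of a power of Frobenius form a zero-cycle, and the trace formula retains only its degree. We evaluate a rational function on this cycle instead. For a sheaf on the line with trace functions $a_n$, this gives the products
\[
\Pi_n(\theta)=\prod_{x\in \mathbb F_{q^n}}(\theta-x)^{a_n(x)},\qquad \theta\in \ov k,
\]
defined precisely in \S\ref{prod}. Our results are the following.

Theorem \ref{A}: the sequence $\Pi_n(\theta)$ satisfies the recurrence given by the minimal polynomial of Frobenius on cohomology, multiplied by the Euler factor at $\theta$.

Theorem \ref{B}: conversely, under a mild monodromy hypothesis, a recurrence of this shape that holds for all $\theta$ bounds the Jordan blocks of Frobenius. This is the main result.

Theorem \ref{C}: $(S_\ell)$ is equivalent to a positive answer to \cite[Questions~5.4.2]{dCHL}. No geometric origin is assumed for the perverse sheaves.

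Theorem \ref{D}: $(S_\ell)$ is equivalent to the $\ell$-primary part of explicit identities in $\ov{\mathbb F}_p^\times$. These identities can be stated using point counts alone, and do not depend on $\ell$.

We do not prove $(S_\ell)$, or any new case of it. We show that it and its strongest relative form are equivalent to an elementary statement about finite fields.

Several ideas are borrowed from Iwasawa theory. The products $\Pi_n(\theta)$ are first derivatives of equivariant $L$-functions, in the sense of Mazur and Tate \cite{MT}. Such derivatives are known to be governed by Bockstein maps \cite{Ne,Bu}, and Theorem \ref{A} is an easy instance of this principle. Choosing auxiliary primes by the Chebotarev theorem goes back to Kolyvagin. The closest results that we know to Theorem \ref{B} are those of Kurihara \cite{Ku} and Kim \cite{Ki}, who recover the structure of Selmer groups of elliptic curves over $\mathbb Q$ from modular symbols. The group theory in \S\ref{mono} is modelled on the deficient extensions of Jacquinot and Ribet \cite{JR}. In Theorem \ref{C}, the case of $IC_X$ is in \cite[\S5.4]{dCHL}; see \cite{Fu,DA} for related consequences of $(S_\ell)$. The general case combines the fiberwise criterion of \cite{dCHL} with Lafforgue's theorem for curves.

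The results are stated in \S\ref{main}. In \S\ref{trace} we prove a trace formula for the products and deduce Theorem \ref{A}. Theorems \ref{B}, \ref{C} and \ref{D} are proved in \S\ref{pfB}, \S\ref{pfC} and \S\ref{pfD}. We close with some remarks in \S\ref{rem}.

\subsection{Conventions}

We write $k_n$ for the extension of $k$ of degree $n$ in $\ov k$, a bar for base change to $\ov k$, and $F$ for the geometric Frobenius. The geometric Frobenius at a closed point $v$ is $F_v$. Cohomology groups of schemes without a bar are taken over $k$.

Perverse sheaves are mixed and have coefficients in $\oql$. Following \cite{dCHL}, a complex is \emph{semisimple} if it is a direct sum of shifts of simple perverse sheaves. It is \emph{Frobenius semisimple} if Frobenius acts semisimply on the cohomology of each of its stalks. A cohomology group is called semisimple if Frobenius acts semisimply on it. This last property is unaffected by finite extensions of $k$.

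\subsection{Products over rational points}\label{prod}

Let $E$ be a finite extension of $\Ql$ with ring of integers $\cO$. Let $U\subseteq\A_k$ be dense and open, and let $\cF$ be a lisse sheaf of free $\cO$-modules on $U$. For $x\in U(k_n)$, let $a_n(x)\in\cO$ be the trace of the Frobenius of $k_n$ on $\cF_x$. For a closed point $w$, let $m_w$ be its monic minimal polynomial over $k$.

\begin{defi}
Let $\theta\in U(\ov k)$ lie over the closed point $v$, of degree $d$. For $n\geq1$, put
\[
\Pi_n(\theta)=\prod_{\substack{w\in|U|,\ w\neq v\\ \deg w\mid n}} m_w(\theta)^{\Tr(F_w^{\,n/\deg w}\mid\cF)}\ \in\ k(\theta)^\times\otimes_\Z\cO ,
\qquad Q_\theta(T)=\det(T^d-F_v\mid\cF).
\]
We say that $R=\sum r_iT^i\in\cO[T]$ \emph{annihilates} $\Pi(\theta)$ if
\[
\prod_i\Pi_{n+i}(\theta)^{r_i}=1\qquad\text{for all }n\geq1 .
\]
\end{defi}

The polynomials that annihilate $\Pi(\theta)$ form an ideal. If the $a_n(x)$ are integers, then $\Pi_n(\theta)$ is already defined in $k(\theta)^\times$. It is the product of $(\theta-x)^{a_n(x)}$ over those $x\in U(k_n)$ that are not conjugate to $\theta$.

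\begin{ex}
For the constant sheaf on $\A$ and $\theta\in k$, Wilson's theorem says that $\Pi_n(\theta)=-1$. Now let $p$ be odd, let $a_n$ be the quadratic character of $k_n^\times$, and let $\theta\in k$ be a non-square. Then $\Pi_n(\theta)$ is $-4\theta$ for $n$ odd and $(-4\theta)^{-1}$ for $n$ even. So $Q_\theta=T+1$ annihilates $\Pi(\theta)$.
\end{ex}

\section{The main results}\label{main}

\subsection{Lisse sheaves on the line}

\begin{tm}[\textbf{Recurrence}]\label{A}
For $i=1,2$, let $P_i\in\cO[T]$ satisfy $P_i(F)=0$ on $H^i_c(\ov U,\cF)$. Then $P_1P_2Q_\theta$ annihilates $\Pi(\theta)$ for every $\theta\in U(\ov k)$.
\end{tm}

For the converse we assume the following.

\smallskip
\noindent (M) \emph{The representation of $\pi_1(\ov U)$ on $\cF\otimes\oql$ is irreducible, and some element of $\pi_1(\ov U)$ acts without the eigenvalue $1$.}
\smallskip

Put $\cF_E=\cF\otimes E$, and let
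\[
H=\operatorname{Im}\big(H^1_c(\ov U,\cF_E)\to H^1(\ov U,\cF_E)\big)
\]
be the middle intersection cohomology of $\PP_{\ov k}$ with coefficients in $\cF_E$. We call $\cF$ \emph{self-dual} if $\cF_E\cong\cF_E^\vee$ on $\ov U$. In that case Poincar\'e duality gives a perfect pairing $\psi$ on $H$. By Schur's lemma, there is $c\in E^\times$ such that $\psi(Fu,Fu')=c\,\psi(u,u')$.

\begin{tm}[\textbf{Products detect Jordan blocks}]\label{B}
Assume \textup{(M)}. Let $P\in\cO[T]$ be such that $PQ_\theta$ annihilates $\Pi(\theta)$ for all $\theta$ over a set of closed points of Dirichlet density one. Let $\alpha$ be an eigenvalue of $F$ on $H$, and let $m$ be the size of its largest Jordan block. Then
\[
(T-\alpha)^m\ \text{ divides }\ P,
\]
except possibly when $\cF$ is self-dual, $\alpha^2=c$ and $m$ is even. In that case $(T-\alpha)^{m-1}$ divides $P$.
\end{tm}

Under (M), the group $H^2_c(\ov U,\cF)$ is finite; let $e$ be its order. Let $L_\partial$ be the characteristic polynomial of $F$ on the kernel of $H^1_c(\ov U,\cF_E)\to H$.

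\begin{cor}[\textbf{The minimal polynomial}]\label{cor}
Assume that $\cF$ is pure, satisfies \textup{(M)} and is not self-dual. For $R\in\cO[T]$, we have $R(F)=0$ on $H$ if and only if $eL_\partial RQ_\theta$ annihilates $\Pi(\theta)$ for every $\theta$.
\end{cor}

\subsection{The semisimplicity conjectures}\label{conj}

\begin{tm}[\textbf{Arbitrary simple perverse sheaves}]\label{C}
The assertion $(S_\ell)$ holds if and only if $f_*K$ is semisimple and Frobenius semisimple for every proper map $f:X\to Y$ of varieties over a finite field of characteristic $p$ and every simple perverse sheaf $K$ on $X$.
\end{tm}

Let $X$ be a smooth projective geometrically connected $k$-variety of even dimension $N\geq2$. Let $(X_x)_{x\in\PP}$ be a Lefschetz pencil on $X$ defined over $k$, and let $U\subseteq\A$ be the locus of smooth members. Over $U$ we have
\[
H^{N-1}(\ov X_x,\Ql)=H^{N-1}(\ov X,\Ql)\oplus\cV_x ,
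\]
where $\cV$ is the lisse sheaf of vanishing cycles \cite[4.3.9]{De2}. The trace functions of $\cV$ are
\[
a_n(x)=b_n-\#X_x(k_n),\qquad b_n=\sum_{i<N}(-1)^is_{i,n}+q^{-n}\sum_{i>N+1}(-1)^is_{i,n}.
\]
Here $s_{i,n}=\Tr(F^n\mid H^i(\ov X,\Ql))$ is read off from the zeta function of $X$. So the $a_n(x)$ are integers, and they define $\Pi_n(\theta)\in\ov k^\times$ and $Q_\theta\in\Z[T]$.

The polynomial $L(T)=\det(T-F\mid H^1_c(\ov U,\cV))$ lies in $\Z[T]$, since its reciprocal is the $L$-function of $\cV$. Let $L^{\rm red}$ be the monic polynomial with the same roots, each taken once. Fix any point $\theta_0\in U(\ov k)$, and put
\[
D(T)=q^{\deg Q_{\theta_0}}Q_{\theta_0}(T/q).
\]
All these data are computed from the numbers of points of $X$ and of the $X_x$. By Theorem \ref{A} and Cayley--Hamilton, $LDQ_\theta$ always annihilates $\Pi(\theta)$; see \S\ref{easy}. The issue is whether the repeated roots of $L$ are needed.

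\begin{tm}[\textbf{Elementary form of the semisimplicity conjecture}]\label{D}
Write $L^{\rm red}DQ_\theta=\sum r_iT^i$. The assertion $(S_\ell)$ holds if and only if the element
\begin{equation}\label{W}
\prod_i\Pi_{n+i}(\theta)^{r_i}\ \in\ \ov{\mathbb F}_p^\times
\end{equation}
has order prime to $\ell$ for every pencil as above over a finite field of characteristic $p$, every $\theta\in U(\ov k)$ and every $n\geq1$. In particular, $(S_\ell)$ holds for all $\ell\neq p$ if and only if all the products \eqref{W} are equal to $1$.
\end{tm}

\section{A trace formula for products}\label{trace}

\subsection{Traces in degree one}\label{tau}

Let $A$ be $\cO$ or a finite local $\cO$-algebra. Let $\mathcal D(A)$ be the full subcategory of the derived category of $A[T^{\pm1}]$-modules formed by the complexes that are perfect over $A$. The complexes $R\Gamma_c$ used below are objects of $\mathcal D(A)$, with $T$ acting as $F$.

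Every object $C$ is represented by a bounded complex $M$ of finite free $A$-modules with an automorphism $F$. Indeed, take a minimal free complex $M$ quasi-isomorphic to $C$ over $A$, and a chain map $F$ inducing $T$. Then $F$ is invertible by minimality, and both $C$ and $(M,F)$ are cones of $T-F$ on $M\otimes_AA[T^{\pm1}]$.

We have $\Hom(C,C[1])=H^1(\Z,\End^\bullet_A(M))$. So the alternating trace $\operatorname{str}:\End^\bullet_A(M)\to A$ induces an $A$-linear map
\[
\tau:\Hom(C,C[1])\longrightarrow H^1(\Z,A)=A .
\]
This is the trace in the rigid tensor category $(\mathcal D(A),\otimes_A^L)$. In particular,
\begin{equation}\label{cyc}
\tau(\gamma\circ\gamma')=\tau(\gamma'\circ\gamma)\qquad\text{for }\gamma':C\to C'\text{ and }\gamma:C'\to C[1].
\end{equation}

\subsection{The formula}

Fix $\theta$, $v$ and $d$ as in \S\ref{prod}. Put
\[
U_v=U\setminus\{v\},\quad \Lambda=\cO/(q^d-1),\quad C=R\Gamma_c(\ov U,\cF),\quad C_v=R\Gamma_c(\ov U_v,\cF).
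\]
A generator of $k(\theta)^\times$ gives an isomorphism $\log:k(\theta)^\times\otimes\cO\to\Lambda$. We assume $\Lambda\neq0$, since otherwise all the identities below are empty.

The Carlitz cyclotomic extension of $k(\A)$ of conductor $m_v$ has Galois group $k(\theta)^\times$. It is unramified outside $v$ and $\infty$, and the Artin symbol of $w\neq v,\infty$ is $m_w(\theta)$. It is totally ramified at $v$, and its decomposition group at $\infty$ is $k^\times$ \cite[Ch.~12]{Ro}. We obtain a homomorphism $\phi\in H^1(U_v,\Lambda)$ with the following properties:
\begin{enumerate}
\item[(i)] $\phi(F_w)=\log m_w(\theta)$ for $w\in|U_v|$;
\item[(ii)] the image under $\phi$ of the inertia group at $v$ contains a unit of $\Lambda$;
\item[(iii)] $(q-1)\phi$ vanishes on the decomposition group at $\infty$.
\end{enumerate}
Let $\beta:C_v\otimes^L\Lambda\to C_v\otimes^L\Lambda[1]$ be cup product with $\phi$. When a morphism over $\cO$ is composed with $\beta$, it is understood to be reduced to $\Lambda$.

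\begin{pr}\label{TF}
We have $\log\Pi_n(\theta)=\pm\tau(\beta\circ F^n)$ for all $n\geq1$, with a sign independent of $n$.
\end{pr}

\begin{proof}
Let $\epsilon^2=0$, and let $\widetilde\cF$ be the twist of $\cF\otimes\Lambda[\epsilon]$ on $U_v$ by the character $1+\epsilon\phi$. Its Euler factor at $w$ is the Euler factor of $\cF\otimes\Lambda$ multiplied by
\[
1+\epsilon\,\phi(F_w)\sum_{i\geq1}\Tr(F_w^i\mid\cF)\,t^{i\deg w}.
\]
By (i), we get
\begin{equation}\label{Leps}
L(U_v,\widetilde\cF,t)=L(U_v,\cF\otimes\Lambda,t)\Big(1+\epsilon\sum_{n\geq1}\log\Pi_n(\theta)\,t^n\Big).
\end{equation}

Represent $R\Gamma_c(\ov U_v,\widetilde\cF)$ as in \S\ref{tau}. After a choice of bases, it has the form $M\otimes_\Lambda\Lambda[\epsilon]$, with differential $\partial+\epsilon\partial'$ and automorphism $F+\epsilon B$. Here $(M,\partial,F)$ represents $C_v\otimes^L\Lambda$. The trace formula with finite coefficients \cite[Th.~2.2]{De3} says that the left side of \eqref{Leps} is the inverse of the alternating determinant of $1-t(F+\epsilon B)$. Comparing coefficients of $\epsilon$ gives
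\[
\log\Pi_n(\theta)=\operatorname{str}(BF^{n-1}).
\]

The extension $0\to\epsilon\widetilde\cF\to\widetilde\cF\to\cF\otimes\Lambda\to0$ has class $\phi$, so its connecting morphism is $\beta$. Thus, up to sign, $\beta$ is represented by $\partial'\in\End^1(M)$ together with the cocycle on $\Z$ whose value on the generator is $BF^{-1}$. Hence $\tau(\beta F^n)=\pm\operatorname{str}(BF^{n-1})$.
\end{proof}

\subsection{Proof of the recurrence Theorem \ref{A}}

There is a distinguished triangle $C_v\xrightarrow{\iota}C\to S$, where $S$ is the sum of the stalks of $\cF$ at the conjugates of $\theta$, placed in degree zero. The characteristic polynomial of $F$ on $S$ is $Q_\theta$. Represent $C\to S$ by a termwise surjective map of complexes of $\cO[T^{\pm1}]$-modules, with kernel $C_v$. Multiplication by $Q_\theta$ sends $C$ into this kernel. This defines $s:C\to C_v$ with
\[
s\iota=Q_\theta(F),\qquad \iota s=Q_\theta(F).
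\]
Let $P\in T\cO[T]$, and write $PQ_\theta=\sum_{i\geq1} r_iT^i$. Proposition \ref{TF} gives
\begin{equation}\label{key}
\sum_i r_i\log\Pi_i(\theta)=\pm\tau\big(\beta\circ s\circ P(F)\circ\iota\big).
\end{equation}

Since $U$ is affine, $C$ has cohomology only in degrees $1$ and $2$. The triangle $H^1(C)[-1]\to C\to H^2(C)[-2]$ shows that $P_1(F)P_2(F)=0$ in $\End(C)$. Now apply \eqref{key} to $P=T^nP_1P_2$. \qed

\section{Proof of Theorem \ref{B}}\label{pfB}

We first prove the following statement.

\begin{pr}\label{skew}
Let $\cF$ and $P$ be as in Theorem \ref{B}, and put $\Gamma=FP(F)$. If $\cF$ is not self-dual, then $\Gamma=0$ on $H$. If $\cF$ is self-dual, then $\Gamma$ is skew-adjoint for $\psi$.
\end{pr}

The plan is to encode $\Gamma$ in a representation of $\pi_1(U)$ by block triangular matrices. The recurrence at $\theta$ becomes a congruence for the corner entry of $F_v$. These congruences force a Heisenberg commutator to vanish on the geometric monodromy group.

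\subsection{From products to cup products}

Let $J=H^1_c(\ov U,\cF)$. It is torsion free, because $H^0_c$ of a lisse torsion sheaf on $\ov U$ vanishes. We regard $J$ as a lisse sheaf on $\operatorname{Spec}k$, and put $W=\cF\otimes J^\vee$. Since $C$ and $C_v$ have no cohomology in degrees $\leq0$, we have
\[
H^1_c(U,W)=\Hom(J[-1],C)=\End(J)^F,\qquad H^1_c(U_v,W)=\Hom(J[-1],C_v).
\]
Let $\nu:J[-1]\to C$ be the canonical morphism, and put
\[
\bx=\nu\circ\Gamma\in H^1_c(U,W).
\]

Cup product with a class $\by\in H^1(U,W^\vee(1))$, followed by the trace map, defines a morphism $\by_*:C\to J[-1]$. The group $H^1(U,W^\vee(1))$ surjects onto $H^1(\ov U,W^\vee(1))^F$. So, by Poincar\'e duality, we may choose $\by$ such that $\by_*$ induces a nonzero scalar $\mu$ on $J$. By (M), $\nu\otimes E$ is an isomorphism. After multiplying $\by$ and $\mu$ by a nonzero integer, we therefore have
\begin{equation}\label{mu}
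\nu\circ\by_*=\mu\cdot\mathrm{id}_C .
\end{equation}

Let $j:U\to\A$ be the inclusion. The group $H^2(\A,j_!\cO(1))$ is finite, as it is a quotient of $H^1(\A\setminus U,\cO(1))$. After scaling $\by$ and $\mu$ again, we may assume that
\begin{equation}\label{zero}
\by\cup\bx\ \text{ maps to zero in }\ H^2(\A,j_!\cO(1)).
\end{equation}
None of these choices involves $\theta$.

Now let $\theta$ be such that $PQ_\theta$ annihilates $\Pi(\theta)$, and such that
\[
\Delta:=\det(1-F_v\mid W)\neq0 .
\]
Denote by $\langle\phi,-\rangle$ the cup product $H^2_c(U_v,\cO(1))\to H^3_c(U_v,\Lambda(1))=\Lambda$.

\begin{lm}\label{cup}
There is $\widetilde\bx\in H^1_c(U_v,W)$ that maps to $\Delta\bx$ and satisfies $\langle\phi,\by\cup\widetilde\bx\rangle=0$.
\end{lm}

\begin{proof}
The determinant of $Q_\theta(F)$ on $J$ is $\prod(\alpha^d-\gamma)$, where $\alpha$ and $\gamma$ run over the eigenvalues of $F$ on $J$ and of $F_v$ on $\cF$. This is a unit times $\Delta$. By Cayley--Hamilton, there is $Q'\in\cO[T]$ with $Q_\theta(F)Q'(F)=\Delta$ on $J$. Put
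\[
\widetilde\bx=s\circ\nu\circ\Gamma Q'(F).
\]
Then $\iota\widetilde\bx=\Delta\bx$.

Apply \eqref{key} to the polynomial $TPQ'$. The left side vanishes by hypothesis. Using \eqref{mu} and \eqref{cyc}, we find
\[
0=\mu\,\tau\big(\beta\, s\,(TPQ')(F)\,\iota\big)=\tau(\beta\,\widetilde\bx\,\by_*\iota)=\tau(\by_*\iota\,\beta\,\widetilde\bx).
\]
The morphism $\by_*\iota\beta\widetilde\bx$ is an element of $H^1(\Z,J\otimes J^\vee\otimes\Lambda)$. By construction, it is obtained from the cup product of $\by$, $\phi$ and $\widetilde\bx$ by contracting $\cF^\vee\otimes\cF$ and integrating over $\ov U_v$. The map $\tau$ then contracts $J\otimes J^\vee$. So the last term is $\pm\langle\phi,\by\cup\widetilde\bx\rangle$.
\end{proof}

\subsection{A three-step extension}

The class $\bx$ defines an extension of sheaves on $\A_k$,
\[
0\to j_!W\to\cE'\to\cO\to0 .
\]
View $\by$ as an element of $\Ext^1(j_!W,j_!\cO(1))$. By \eqref{zero}, it lifts to the class of an extension
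\[
0\to j_!\cO(1)\to\cE\to\cE'\to0 .
\]
The sheaf $\cE$ is lisse on $U$. It corresponds to a representation
\begin{equation}\label{mat}
g\longmapsto\begin{pmatrix}\kappa(g)&\mathsf y(g)&\mathsf z(g)\\0&\rho(g)&\mathsf x(g)\\0&0&1\end{pmatrix}
\end{equation}
of $\pi_1(U)$, where $\rho$ is the action on $W$ and $\kappa$ is the cyclotomic character. Define
\[
\eta(g)=\det(1-\rho(g))\,\mathsf z(g)+\mathsf y(g)\operatorname{adj}(1-\rho(g))\,\mathsf x(g),
\]
where $\operatorname{adj}$ denotes the adjugate matrix. This is a polynomial in the entries of \eqref{mat}.

\begin{lm}\label{corner}
For $\theta$ as in Lemma \ref{cup}, and for every choice of $F_v\in\pi_1(U)$, we have
\[
(q-1)\,\eta(F_v)\equiv0\pmod{q^d-1}.
\]
\end{lm}

\begin{proof}
For a sheaf $\mathcal G$ on $\A$, let $\mathcal G_v$ be its restriction to $v$, viewed as a skyscraper sheaf. Put $\mathcal G_0=\ker(\mathcal G\to\mathcal G_v)$, and write $\delta$ for the resulting connecting maps.

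The vector
\[
\xi=\big(\operatorname{adj}(1-\rho(F_v))\,\mathsf x(F_v),\ \Delta\big)
\]
is fixed by $F_v$, so it lies in $H^0(v,\cE')$. By \eqref{mat}, the obstruction to lifting it to $H^0(v,\cE)$ is the class of $\eta(F_v)$ in $H^1(v,\cO(1))\cong\Lambda$.

The quotient $\cE'/(j_!W)_0$ is the fiber product of $\cO$ and $\cE'_v$ over $\cO_v$. Hence $(\Delta,\xi)$ is a global section of it. Let $\bx'\in H^1(\A,(j_!W)_0)$ be the coboundary of this section. The two projections of the fiber product show that $\bx'$ maps to $\Delta\bx$ in $H^1(\A,j_!W)$ and to $\delta\xi$ in $H^1(\A,\cE'_0)$.

Since $\Delta\neq0$, we have $H^0(v,W)=0$. So $\bx'$ is the only class in $H^1(\A,(j_!W)_0)$ that maps to $\Delta\bx$, and it is the image of $\widetilde\bx$.

The class $\by\cup\bx'$ is therefore the image of $\delta\xi$ under the connecting map of
\[
0\to(j_!\cO(1))_0\to\cE_0\to\cE'_0\to0 .
\]
Connecting maps in a $3\times3$ diagram anticommute, so $\by\cup\bx'=\pm\delta(\eta(F_v))$ in $H^2(\A,(j_!\cO(1))_0)$. Let $K_v$ and $K_\infty$ be the completions of $k(\A)$. By the exact sequence relating compactly supported and ordinary cohomology on $\A$, we obtain
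\[
\by\cup\widetilde\bx=\pm\delta(\eta(F_v))+\zeta\qquad\text{in }H^2_c(U_v,\cO(1)),
\]
where $\zeta$ comes from $H^1(K_\infty,\cO(1))$.

On classes that come from a place outside $U_v$, the map $\langle\phi,-\rangle$ is, up to sign, the local duality pairing with $\phi$ \cite[II, \S\S2--3]{Mi}. By (iii), this gives $(q-1)\langle\phi,\zeta\rangle=0$. The map $\delta$ factors through the inclusion of $H^1(v,\cO(1))$ in $H^1(K_v,\cO(1))$ as the classes of units. Local reciprocity maps the units onto the inertia group. So (ii) shows that $\langle\phi,\delta(-)\rangle$ is an automorphism of $\Lambda$. We conclude by Lemma \ref{cup}.
\end{proof}

\subsection{The monodromy of the extension}\label{mono}

From now on we work over $E$. Let $G$ be the Zariski closure of the image of $\pi_1(\ov U)$ under \eqref{mat}. Let $Z\cong\mathbb G_a$ be the group of matrices that differ from the identity only in the corner entry $\mathsf z$.

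\begin{lm}\label{center}
We have $G\cap Z=1$.
\end{lm}

\begin{proof}
Let $g\in\pi_1(\ov U)$ satisfy $\det(1-\rho(g))\neq0$. By the Chebotarev theorem, the matrix \eqref{mat} of $g$ is a limit of matrices of elements $F_v$, with $v$ in the given set of density one. Eventually $\det(1-\rho(F_v))\neq0$, so Lemma \ref{corner} applies. Now $q^{-\deg v}=\kappa(F_v)$ tends $\ell$-adically to $\kappa(g)=1$. Hence $\eta(g)=0$.

It follows that the regular function $\det(1-\rho)\,\eta$ vanishes on $G$. On $\ov U$, the sheaf $W$ is a sum of copies of $\cF$. By (M), there is thus $g_0\in G$ with $\det(1-\rho(g_0))\neq0$. If $h\in G\cap Z$, then
\[
0=\eta(g_0h)-\eta(g_0)=\det(1-\rho(g_0))\,\mathsf z(h),
\]
so $h=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{skew}]
Let $V=W_E\oplus W_E^\vee$, with the symplectic form $\mathsf y\mathsf x'-\mathsf y'\mathsf x$. Let $G_u$ be the kernel of $\rho$ on $G$. The map $g\mapsto(\mathsf x(g),\mathsf y(g))$ is a homomorphism on $G_u$, and its image $V_0\subseteq V$ is a subrepresentation. Commutators in $G_u$ lie in $Z$ and are given by the symplectic form. By Lemma \ref{center}, $V_0$ is isotropic.

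The cocycle $g\mapsto(\mathsf x(g),\mathsf y(g)\rho(g)^{-1})$ represents the image of $(\bx,\pm\by)$ in $H^1(\ov U,V)$. Modulo $V_0$, it factors through $G/G_u$. This group is reductive, because $W_E$ is geometrically semisimple. So the cocycle is a coboundary modulo $V_0$, and
\begin{equation}\label{V0}
(\bx,\pm\by)\in H^1(\ov U,V_0)\subseteq H^1(\ov U,V).
\end{equation}
Let $\pi:J_E\to H^1(\ov U,\cF_E)$ be the natural map; its image is $H$. The first component of \eqref{V0} is $\pi\Gamma\in H^1(\ov U,\cF_E)\otimes J_E^\vee$. The second is $\pm\mu$ times the identity, in $H^1(\ov U,\cF_E^\vee)\otimes J_E\cong J_E^\vee\otimes J_E$.

Suppose that $\cF$ is not self-dual. By Schur's lemma,
\[
V_0=(\cF_E\otimes S_1)\oplus(\cF_E^\vee\otimes S_2),\qquad S_1\subseteq J_E^\vee,\quad S_2\subseteq J_E .
\]
The second component of \eqref{V0} forces $S_2=J_E$. Isotropy then forces $S_1=0$. Hence $\pi\Gamma=0$, which means that $\Gamma=0$ on $H$.

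Suppose that $\cF$ is self-dual, by means of an $\varepsilon$-symmetric pairing. Then $\psi$ is $(-\varepsilon)$-symmetric; we pull it back to $J_E$. We have $V_0=\cF_E\otimes S_0$ with $S_0\subseteq J_E^\vee\oplus J_E$. Isotropy says that
\[
\lambda'(u)=\varepsilon\lambda(u')\qquad\text{for all }(\lambda,u),\ (\lambda',u')\in S_0 .
\]
The class \eqref{V0} lies in $H^1(\ov U,\cF_E)\otimes S_0$. Pair its first factor with $u\in J_E$ by Poincar\'e duality. This shows that $(\psi(\Gamma(-),u),\pm\mu u)$ lies in $S_0$, with a sign independent of $u$. Therefore
\[
\psi(\Gamma u,u')=\varepsilon\psi(\Gamma u',u)=-\psi(u,\Gamma u').\qedhere
\]
\end{proof}

\subsection{End of the proof}

The hypothesis of Theorem \ref{B} is preserved when we enlarge $E$, and when we multiply $P$ by a polynomial. So we may assume that $E$ contains the eigenvalues of $F$. As $F$ is invertible, the conclusion of Proposition \ref{skew} holds for every element of the ideal $E[F]P(F)$ of $E[F]\subseteq\End(H)$.

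Suppose that $P$ vanishes at $\alpha$ to order $a<m$. This ideal then contains the nonzero operator $\Gamma$ that equals $(F-\alpha)^a$ on the generalized eigenspace $H_\alpha$ and is zero on the other generalized eigenspaces. Hence $\cF$ is self-dual and $\Gamma^*=-\Gamma$.

Since $F^*=cF^{-1}$, the operator $\Gamma^*$ is supported on $H_{c/\alpha}$. So $\alpha^2=c$. The operator $F\Gamma$ is also skew-adjoint, which gives $(F^2-c)\Gamma=0$. So $a=m-1$. On $H_\alpha$ we have $(F-\alpha)^*=-\alpha F^{-1}(F-\alpha)$, and $F\Gamma=\alpha\Gamma$. Thus $\Gamma^*=(-1)^{m-1}\Gamma$, and $m$ is even. This proves Theorem \ref{B}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $R(F)=0$ on $H$, then $L_\partial(F)R(F)=0$ on the torsion free module $J$. Apply Theorem \ref{A} with $P_1=L_\partial R$ and $P_2=e$. Conversely, let $w$ be the weight of $\cF$. The roots of $L_\partial$ have weights $\leq w$, while $H$ is pure of weight $w+1$ \cite[1.8.1, 3.2.3]{De2}. So $L_\partial(F)$ is invertible on $H$, and Theorem \ref{B} gives $R(F)=0$ on $H$.
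\end{proof}

\section{Proof of Theorem \ref{C}}\label{pfC}

The ``if'' part is the case where $Y$ is a point. We assume $(S_\ell)$ throughout this section.

\subsection{Three known facts}

\begin{fact}[{\cite[5.3.9, 5.3.11]{BBD}, \cite[Th.~2.1.1, Prop.~5.1.1]{dCHL}, \cite{Fu}}]\label{f1}
A pure perverse sheaf, and any proper direct image of it, is a direct sum over $k$ of shifted intersection complexes of pure lisse sheaves. A pure lisse sheaf on a smooth connected variety is semisimple if Frobenius is semisimple at one closed point. If $f$ is proper and $K$ is semisimple, and if the groups $H^*(\ov{f^{-1}(y)},K)$ are semisimple for all closed points $y$, then $f_*K$ is semisimple and Frobenius semisimple.
\end{fact}

\begin{fact}\label{f2}
Under $(S_\ell)$, the groups $H^*_c(\ov Y,\oql)$ are semisimple for every variety $Y$.
\end{fact}

Indeed, by \cite{dJ} there are compatible smooth projective hypercovers of a compactification of $Y$ and of its boundary. In the resulting spectral sequence, $E_1^{a,b}$ is $H^b$ of a smooth projective variety. So the weight $b$ part of $H^{a+b}_c(\ov Y)$ is a subquotient of $E_1^{a,b}$, and different weights have no eigenvalue in common.

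\begin{fact}\label{f3}
Let $\cL$ be a semisimple lisse sheaf on a smooth connected curve $V$. There is a dominant map of smooth connected curves $V'\to V$ such that each simple summand of $\cL|_{V'}$ is, up to a constant rank one twist, a subquotient of some $R^ih_*\oql$ with $h:Y\to V'$ smooth and projective.
\end{fact}

This is Lafforgue's realization of local systems on curves in the cohomology of shtukas \cite[Ch.~VI]{La}, combined with alterations \cite{dJ}.

\subsection{Curves}

\begin{lm}\label{curve}
Let $\cL$ be a semisimple pure lisse sheaf on a smooth connected affine curve $V$, and let $j:V\to B$ be the smooth compactification. Then $H^*(\ov B,j_*\cL)$ is semisimple. At every closed point $b\in B$ where the local monodromy is unipotent, every lift of Frobenius acts semisimply on the generic stalk of $\cL$.
\end{lm}

\begin{proof}
We first show that $H^1_c(\ov V,\cL)$ is semisimple. This group is a quotient of the corresponding group for a smaller $V$, and a summand of the corresponding group for a finite cover. By Fact \ref{f3}, we may therefore assume that $\cL$ is a subquotient of $R^ih_*\oql$, with $h:Y\to V$ smooth and projective. By $(S_\ell)$ and Fact \ref{f1}, it is a direct summand. The Leray spectral sequence with compact supports has only the columns $1$ and $2$. Hence $H^1_c(\ov V,\cL)$ is a subquotient of $H^{i+1}_c(\ov Y)$, and Fact \ref{f2} applies.

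Given $b\in B$, shrink $V$ so that it misses $b$ and another closed point. Then the stalk $(j_*\cL)_b=\cL^{I_b}$ injects into $H^1_c(\ov V,\cL)$, so it is semisimple. Now $H^1(\ov B,j_*\cL)$ is a quotient of $H^1_c(\ov V,\cL)$. Up to twist, $H^0$ and $H^2$ are subquotients of sums of stalks. This proves the first assertion.

The graded pieces of the monodromy filtration at $b$ are sums of Tate twists of subquotients of $\cL^{I_b}$, and they have distinct weights \cite[1.6.14, 1.8.4]{De2}. This proves the second assertion.
\end{proof}

\subsection{Normal crossings}

\begin{lm}\label{nc}
Let $X$ be smooth, connected and projective of dimension $N \geq 1$, and let $j:V\to X$ be the complement of a strict normal crossing divisor. Let $\cL$ be a semisimple pure lisse sheaf on $V$ with unipotent local monodromy. Then every pure subquotient of the perverse sheaf $j_!\cL[N]$ is semisimple.
\end{lm}

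\begin{proof}
Let $x\in X$ be a closed point, and let $t_1,\dots,t_r$ be local equations of the branches of the divisor through $x$. The local Weil group at $x$ acts on the generic stalk $\Psi$ of $\cL$ through $\Z_\ell(1)^r\rtimes\Z$. We claim that every element of nonzero degree acts semisimply.

It suffices to find one such element $\sigma$. Indeed, any other has a power of the form $\sigma^i\exp(\mathfrak n)$ with $i\neq0$, where $\mathfrak n$ is a logarithm of monodromy. Conjugation by $\sigma^i$ multiplies $\mathfrak n$ by a nontrivial power of $q$, so $\sigma^i\exp(\mathfrak n)$ is conjugate to $\sigma^i$ in $GL(\Psi)$.

To find $\sigma$, we may extend $k$ and assume that $X$ is geometrically connected and $\cL$ is geometrically simple. The geometric monodromy group is a compact $\ell$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Se}. Let $V_1\to\ov V$ be the corresponding finite cover. Embed $X$ so that projection from $x$ is generically finite on $X$. By Bertini's theorem \cite[Th.~6.3]{Jo}, a general linear curve section through $x$ is irreducible and has irreducible preimage in $V_1$. So $\cL$ remains geometrically simple on a smooth open part of this curve. Lemma \ref{curve}, applied at a branch through $x$, provides $\sigma$. The claim follows.

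By Fact \ref{f1}, it is enough to consider a pure subquotient of the form $IC_S(\mathcal M)$, and to show that $\mathcal M_x$ is semisimple at a general closed point $x\in S$. We take $x$ such that all branches through $x$ contain $S$, and we work near $x$.

Let $\Phi$ be the composite of the unipotent vanishing cycle functors for $t_1,\dots,t_r$ \cite{Be}. It is exact, and it is the identity on perverse sheaves supported on $t_1=\dots=t_r=0$. On an extension by zero, vanishing cycles agree with nearby cycles up to a Tate twist. Nearby cycles for $t_i$ commute here with extension by zero across the other branches: over a strict henselization, $\cL$ is an iterated extension of constant sheaves, for which this follows from local acyclicity.

Thus $\Phi(j_!\cL[N])$ is a shifted lisse sheaf on $t_1=\dots=t_r=0$. Up to twist, its stalk at $x$ is $\Psi$, with Frobenius acting through an element of nonzero degree of the local Weil group. By exactness, $\mathcal M_x$ is a subquotient of this stalk. It is semisimple by the claim.
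\end{proof}

\subsection{The induction}

By Fact \ref{f1}, Theorem \ref{C} follows from the next statement, applied to the fibers of $f$.

\begin{pr}
Let $K$ be a simple perverse sheaf on a variety $X$, and let $Y\subseteq X$ be a closed subvariety that is proper over $k$. Then $H^*(\ov Y,K)$ is semisimple.
\end{pr}

\begin{proof}
We may assume that $X$ is integral and $K=IC_X(\cL)$. We use induction on $N=\dim X$, the case $N=0$ being clear.

Let $h:X'\to X$ be an alteration. Over a dense open set, $h^*\cL$ is semisimple and $\cL$ is a summand of $h_*h^*\cL$. By Fact \ref{f1}, $K$ is then a summand of $h_*IC_{X'}(h^*\cL)$. So we are free to replace $X$ by an alteration, $Y$ by its preimage, and $\cL$ by a simple summand of its pull-back.

\emph{Case $Y\neq X$.} Pass to a finite cover on which a lattice in $\cL$ is trivial modulo $\ell^2$, blow up the preimage of $Y$, and apply \cite[Th.~4.1]{dJ}. After compactifying, we are in the situation of Lemma \ref{nc}, and $Y$ is a union of components of the divisor.

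Let $u$ be the inclusion of the complement of $Y$; it is affine. The complex $K'=K|_Y[-1]$ is perverse, and it is the kernel of $u_!u^*K\to K$. Since $u_!u^*K$ is a quotient of $j_!\cL[N]$, Lemma \ref{nc} shows that each $\operatorname{gr}^W_wK'$ is semisimple. By induction, $H^i(\ov Y,\operatorname{gr}^W_wK')$ is semisimple. It is pure of weight $w+i$, because $Y$ is proper. Hence $H^i(\ov Y,K')$ has a filtration whose graded pieces are semisimple and have distinct weights. So it is semisimple.

\emph{Case $Y=X$.} After a modification, there is a nonconstant map $f:X\to\PP$. By the first case and Fact \ref{f1}, $f_*K$ is a direct sum of shifted simple perverse sheaves on $\PP$. Each of them is either punctual or covered by Lemma \ref{curve}. So $H^*(\ov X,K)$ is semisimple.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{pfD}

We keep the notation of \S\ref{conj}. Let $f:\widetilde X\to\PP$ be the fibration obtained by blowing up the axis of the pencil, and let $\cF\subset\cV$ be a lisse $\Z_\ell$-lattice. The products \eqref{W} have order prime to $\ell$ for all $n$ exactly when $L^{\rm red}DQ_\theta$ annihilates $\Pi(\theta)$ in $k(\theta)^\times\otimes\Z_\ell$.

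\subsection{Semisimplicity implies the identities}\label{easy}

The group $H^2_c(\ov U,\cF)$ is a quotient of $\cF_{\theta_0}(-1)$, so $D(F)$ kills it. The group $H^1_c(\ov U,\cF)$ is torsion free, so $L(F)$ kills it. By Theorem \ref{A}, $LDQ_\theta$ annihilates $\Pi(\theta)$ unconditionally.

As in Lemma \ref{curve}, $H^1_c(\ov U,\cV)$ is a subquotient of $H^N_c(\ov{f^{-1}(U)},\Ql)$. Under $(S_\ell)$ it is semisimple, by Fact \ref{f2}. We may then replace $L$ by $L^{\rm red}$.

\subsection{The identities imply semisimplicity}

Assume that $(S_\ell)$ fails. We construct a pencil for which some product \eqref{W} has order divisible by $\ell$. We extend the ground field whenever convenient.

Let $i$ be minimal such that $H^i(\ov Y)$ is not semisimple for some smooth projective $Y$. By duality and the weak Lefschetz theorem, we may assume that $Y$ is geometrically connected of dimension $i$. By hard Lefschetz and the minimality of $i$, the primitive part $H^i_{\rm prim}(\ov Y)$ is not semisimple.

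Let $A$ be an ordinary elliptic curve. Choose $r\in\{1,2\}$ such that $N=i+r$ is even, and put $X=Y\times A^r$, with the product polarization. Then
\[
H^i_{\rm prim}(\ov Y)\otimes H^1(\ov A)^{\otimes r}\subseteq H^N_{\rm prim}(\ov X).
\]
Choose a Lefschetz pencil in a large multiple of the polarization \cite[XVII]{SGA}. The Euler characteristics of the smooth members are unbounded as the multiple grows, so we may assume that $\cV\neq0$. We now fix $k$ so that all these objects are defined over it.

Let $\alpha_0$ be an eigenvalue with a nontrivial Jordan block on $H^i_{\rm prim}(\ov Y)$, and let $\gamma_1,\gamma_2$ be the eigenvalues on $H^1(\ov A)$. Since $\gamma_1/\gamma_2$ is not a root of unity, at least one of $\alpha_0\gamma_1^r$ and $\alpha_0\gamma_2^r$ has square different from $q^N$. Call it $\alpha$. Then $F$ has a nontrivial Jordan block with eigenvalue $\alpha$ on $H^N_{\rm prim}(\ov X)$.

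\begin{lm}\label{prim}
If $\cV\neq0$, there is a Frobenius-equivariant injection $H^N_{\rm prim}(\ov X)\to H$.
\end{lm}

\begin{proof}
By \cite[5.8]{De1}, the sheaves $R^bf_*\Ql$ are geometrically constant for $b\neq N-1$, and $R^{N-1}f_*\Ql$ is the direct image of its restriction to $U$. So the Leray filtration $\mathrm{Fil}^\bullet$ on $H^N(\widetilde X_{\ov k})$ satisfies $\mathrm{Fil}^1/\mathrm{Fil}^2=H$, and $\mathrm{Fil}^1$ is the kernel of restriction to a smooth fiber.

The Gysin map $H^N(\ov X_x)(-1)\to H^{N+2}(\ov X)$ is injective, so primitive classes lie in $\mathrm{Fil}^1$. Cup product vanishes on $\mathrm{Fil}^1\times\mathrm{Fil}^2$ and is nondegenerate on primitive classes. Hence no nonzero primitive class lies in $\mathrm{Fil}^2$.
\end{proof}

The members of the pencil have odd dimension, so the geometric monodromy group of $\cV$ is open in the symplectic group \cite[5.10]{De1}, \cite[4.4.1]{De2}. Thus $\cF$ satisfies (M). It is self-dual, with $c=q^N$.

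If all the products \eqref{W} for this pencil had order prime to $\ell$, then Theorem \ref{B} and Lemma \ref{prim} would show that $(T-\alpha)^2$ divides $L^{\rm red}D$. This is impossible. The roots of $L^{\rm red}$ are simple, and the roots of $D$ have weight $N+1$, whereas $\alpha$ has weight $N$. This proves the first assertion of Theorem \ref{D}. The second follows because every element of $\ov{\mathbb F}_p^\times$ has finite order prime to $p$. \qed

\section{Remarks on surfaces and on the hypotheses}\label{rem}

\subsection{Surfaces}

Let $X$ be a surface with a Lefschetz pencil such that $\cV\neq0$. The kernel of $H^1_c(\ov U,\cV)\to H$ is a subquotient of the $H^1$ of finitely many curves, so it is semisimple by Weil's theorem. It has weights $\leq1$, while $H$ is a subquotient of $H^2(\widetilde X_{\ov k})$.

Hence, if $H^2(\ov X,\Ql)$ is semisimple, the products \eqref{W} for this one pencil have order prime to $\ell$. For example, they are all equal to $1$ for rational surfaces, abelian surfaces and products of curves.

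Conversely, suppose that they have order prime to $\ell$. By Theorem \ref{B} and Lemma \ref{prim}, a nontrivial Jordan block on $H^2(\ov X,\Ql)$ must then have size $2$ and eigenvalue $\pm q$.

\subsection{The hypotheses of Theorem \ref{B}}

Irreducibility cannot be dropped. If $\mathcal J$ is the constant sheaf of rank two on which Frobenius acts by a unipotent Jordan block, then $\cF\otimes\mathcal J$ and $\cF\oplus\cF$ have the same products $\Pi_n(\theta)$. Their minimal polynomials on intersection cohomology differ as soon as $H\neq0$.

The self-dual exception comes from Proposition \ref{skew}, which gives no information about skew-adjoint operators. The elliptic curve in \S\ref{pfD} serves to move the eigenvalue away from this case.

\begin{thebibliography}{dCHL}

\bibitem[Be]{Be} A. Beilinson, \emph{How to glue perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

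\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bu]{Bu} D. Burns, \emph{Congruences between derivatives of geometric $L$-functions}, Invent. Math. 184 (2011).

\bibitem[dC]{dC} M. A. de Cataldo, \emph{Proper toric maps over finite fields}, Int. Math. Res. Not. (2015).

\bibitem[dCHL]{dCHL} M. A. de Cataldo, T. J. Haines, L. Li, \emph{Frobenius semisimplicity for convolution morphisms}, Math. Z. 289 (2018); arXiv:1602.00645.

\bibitem[DA]{DA} M. D'Addezio, \emph{On the semi-simplicity conjecture for $\mathbb Q^{ab}$}, arXiv:1805.11071.

\bibitem[De1]{De1} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974).

\bibitem[De2]{De2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[De3]{De3} P. Deligne, \emph{Fonctions $L$ mod $\ell^n$ et modulo $p$}, in: SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

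\bibitem[Fu]{Fu} L. Fu, \emph{On the semisimplicity of pure sheaves}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[JR]{JR} O. Jacquinot, K. Ribet, \emph{Deficient points on extensions of abelian varieties by $\mathbb G_m$}, J. Number Theory 25 (1987).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Ki]{Ki} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem[Ku]{Ku} M. Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, arXiv:1407.2465.

\bibitem[La]{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[MT]{MT} B. Mazur, J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. 54 (1987).

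\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[Ro]{Ro} M. Rosen, \emph{Number theory in function fields}, Grad. Texts in Math. 210, Springer, 2002.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[SGA7]{SGA} P. Deligne, N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Ta]{Ta} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.

\end{thebibliography}

\end{document}
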